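\documentclass[12pt]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amssymb,amsthm,mathabx}
\usepackage[T1]{fontenc}

\newcommand{\Hc}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\1}{{\bf 1}}
\newcommand{\clc}{\overline{V_+}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\W}{\Omega}
\newcommand{\ti}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wch}{\widecheck}
\newcommand{\con}{\mathrm{const}}
\newcommand{\schi}{\chi^\diamond}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{dfn}{Definition}

\title{Hyperboloid averages and asymptotic fields:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

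\maketitle

\begin{abstract}
We give a short proof of Herdegen's asymptotic relation between the averages of a quantum field over distant hyperboloids and its Fourier transform. The proof shows that the error term is itself a hyperboloid average, with a small test function.
\end{abstract}

\section{Introduction}\label{int}

Gauss' law prevents electrically charged states from being eigenstates of the mass operator \cite{bu86}, so the usual Haag-Ruelle theory does not describe them. Herdegen \cite{he14} proposed to look for the mass of such a particle in the energy-momentum transfer of a field instead. His construction rests on one theorem (\cite{he14}, Theorem~5). Let the (anti-)commutators of a field $\Psi$ decay in spacelike directions with a power $\kappa>3$. Then the average of the smeared field over the hyperboloid $x^2=\la^2$, $x^0>0$, agrees with
\begin{equation}\label{intas}
 \int e^{i\la\sqrt{p^2}}\,\wh{\chi}(p)f\big(p/\sqrt{p^2}\big)\wch{\Psi}(p)\,dp
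\end{equation}
up to an error of order $\la^{-1}$ in operator norm (on states of bounded energy, for bosons). Neither locality nor a vacuum is assumed. Our aim is to simplify the proof of this theorem, which is restated below as Theorem~\ref{main}.

For the test functions themselves the relation is the leading order of the stationary phase method. The difficulty is to pass to operator norms. In \cite{he14} the remainder is bounded through its $L^1$ norm in spacetime, which costs a factor $\la^{5/2}$. To pay for it, the wave packets are expanded to third order, the expansion is inverted recursively, and the last remainder is handled by weighted Plancherel estimates. The three correction terms are controlled by an asymptotic commutator theorem and a lemma of Buchholz \cite{bu90}. Later, Herdegen extended the norm bounds to general smearing measures \cite{he14'}. With these, Duch and Herdegen \cite{du15} obtained a massless analogue of the relation, estimating the remainder in a mixed $L^p$ norm. We know of no other proof in the massive case.

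Our argument uses the leading order only. We divide the remainder by a reference wave packet which, with its phase removed, is close to $1$ on the support of $\wh\chi$. This turns the error into a single hyperboloid average, whose profile on the hyperboloid is fixed and whose spacetime test function is of order $\la^{-1}$. Such averages are bounded uniformly in $\la$, so no power of $\la$ is lost. The higher orders, their inversion and the separate estimate of the last remainder all drop out, and an elementary bound replaces the commutator theorem. Division by a non-vanishing symbol is a familiar device in analysis; the new point is its use here.

Section~\ref{bound} proves the uniform bound, following the ideas of \cite{bu90} and \cite{he14}. Section~\ref{foutr} proves the theorem, and Appendix~\ref{packets} contains the Gaussian integration it needs. These three parts form the whole proof and use no result of \cite{he14}. They cover all Schwartz functions $f$, whereas the expansion in \cite{he14} is carried out for compact supports.

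Section~\ref{hr} is an application, not needed for the main theorem. In the vacuum case, the Fock structure of scattering states was derived in \cite{he14} from an additional, quantitative cluster assumption. We show that uniqueness of the vacuum is enough, and that the proof becomes shorter as well.

\section{Hyperboloid averages}\label{bound}

We keep the setting and notation of \cite{he14}. Thus $V_+$ is the open future lightcone, $H_+=\{v\mid v^2=1,\ v^0>0\}$, $d\mu(v)=d^3v/v^0$, and $|x|$ is the Euclidean norm in a fixed Minkowski basis. A Schwartz function on $H_+$ is a Schwartz function of $\vec v$. We fix a unit of length.

Translations act in a Hilbert space $\Hc$ by a continuous unitary representation $U(x)=e^{iP\cdot x}$, whose spectral measure $E$ is supported in $\clc$. For a bounded operator $\Psi$ and a Schwartz function $\chi$ we write
\begin{gather*}
 \Psi(x)=U(x)\Psi U(-x)\,,\qquad \wh\chi(p)=\frac{1}{(2\pi)^2}\int e^{ip\cdot x}\chi(x)\,dx\,,\\
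 \Psi(\chi)=\int\chi(x)\Psi(x)\,dx=\int\wh\chi(p)\wch\Psi(p)\,dp\,,
\end{gather*}
the last equality being the definition of $\wch\Psi$. As is standard, $\Psi(\chi)$ transfers energy-momentum in $\supp\wh\chi$, that is, $E(\Delta_2)\Psi(\chi)E(\Delta_1)=0$ whenever $\Delta_2$ has positive distance from $\Delta_1+\supp\wh\chi$.

Upper signs refer to fermions and lower signs to bosons. The symbol $E(\Delta)$ stands for $\1$ in the fermionic case, and for the projection belonging to any bounded Borel set $\Delta$ in the bosonic case.

\begin{ass}\label{com}
The fields belong to a set $\K_\pm$ of bounded operators, closed under taking adjoints. There is $\kappa>3$ such that each pair $\Psi_1,\Psi_2\in\K_\pm$ satisfies, for some $c,r>0$,
\begin{equation*}
 \|[\Psi_1,\Psi_2(a)]_\pm\|\leq c\,(r+|\vec a|-|a^0|)^{-\kappa}\qquad\text{for}\quad|\vec a|\geq|a^0|\,.
\end{equation*}
\end{ass}

Put $d(a)=\max\{|\vec a|-|a^0|,0\}$. As the fields are bounded, the left-hand side is at most $\con\,(1+d(a))^{-\kappa}$ for all $a$. The triangle inequality gives
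\begin{equation}\label{shift}
 1+d(a)\leq\big(1+d(a+z)\big)(1+2|z|)\,.
\end{equation}
Hence $\|[\Psi_1(x),\Psi_2(a+y)]_\pm\|\leq\con\,(1+2|x|)^\kappa(1+2|y|)^\kappa(1+d(a))^{-\kappa}$. Integrating over $x$ and $y$ we get
\begin{equation}\label{smcom}
 \|[\Psi_1(\eta_1),\Psi_2(\eta_2)(a)]_\pm\|\leq\con\,\frac{N(\eta_1)N(\eta_2)}{(1+d(a))^{\kappa}}\,,
\end{equation}
where $N(\eta)=\int(1+2|x|)^\kappa|\eta(x)|\,dx$.

\begin{dfn}[\cite{he14}]
The hyperboloid average of a bounded operator $\Psi$, with a Schwartz function $f$ on $H_+$ and $\la>0$, is
\begin{equation*}
 \Psi[\la,f]=\Big(\frac{\la}{2\pi}\Big)^{3/2}\int\Psi(\la v)f(v)\,d\mu(v)\,.
\end{equation*}
\end{dfn}

Translation by $\la v$ multiplies $\wh\eta(p)$ by $e^{i\la p\cdot v}$, so
\begin{equation}\label{ft}
 \Psi(\eta)[\la,f]=\Big(\frac{\la}{2\pi}\Big)^{3/2}\int\wh\eta(p)\bigg\{\int e^{i\la p\cdot v}f(v)\,d\mu(v)\bigg\}\wch\Psi(p)\,dp\,.
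\end{equation}
In particular, this operator transfers energy-momentum in $\supp\wh\eta$.

\begin{pr}\label{norm}
Let $\Psi\in\K_\pm$, $g\in C_c^\infty(H_+)$, and let $K\subset V_+$ be compact. For all $\la>0$ and all Schwartz functions $\eta$ with $\supp\wh\eta\subseteq K$,
\begin{equation*}
 \|\Psi(\eta)[\la,g]E(\Delta)\|\leq\con\,N(\eta)\,,
\end{equation*}
where the constant is independent of $\la$ and $\eta$.
\end{pr}

\begin{proof}
Write $A=\Psi(\eta)[\la,g]$ and $C=\|[A^*,A]_\pm\|$. On a ball containing $\supp g$ the gradient of $\vec v\mapsto v^0$ has length at most some $\beta<1$. Therefore
\begin{equation}\label{space}
 d\big(\la(u-v)\big)\geq(1-\beta)\la|\vec u-\vec v|\,,\qquad u,v\in\supp g\,.
\end{equation}
By \eqref{smcom},
\begin{equation}\label{C}
 C\leq\con\,N(\eta)^2\int|g(v)|\,d\mu(v)\int_{\supp g}\frac{\la^3\,d^3u}{(1+\la|\vec u-\vec v|)^\kappa}\leq\con\,N(\eta)^2\,,
\end{equation}
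since $\kappa>3$. For fermions $A^*A\leq[A^*,A]_+$, and we are done.

For bosons we argue as in Buchholz's lemma (\cite{bu90}, Lemma~2.1). Choose $0<\delta<\min_Kp^0$ and let $E_n=E(\{p\mid p^0<n\delta\})$. As $A$ raises the energy by more than $\delta$, we have $E_nA=E_nAE_{n-1}$, so
\begin{equation*}
 \|AE_n\|^2=\|E_nA^*AE_n\|\leq C+\|E_nAA^*E_n\|\leq C+\|AE_{n-1}\|^2\,.
\end{equation*}
Since $E_0=0$, this gives $\|AE_n\|^2\leq nC$. Finally, $E(\Delta)\leq E_n$ for some $n$.
\end{proof}

\section{Fourier transforms and the asymptotic relation}\label{foutr}

For $p\in V_+$ we write $\si=\sqrt{p^2}$. If $\wh\chi\in C_c^\infty(V_+)$, then $\schi$ is defined by $\wh{\schi}=\si^{3/2}\wh\chi$. We normalize the wave packet in \eqref{ft} by setting
\begin{equation*}
 W_\la f(p)=e^{-i(\la\si+3\pi/4)}\Big(\frac{\la\si}{2\pi}\Big)^{3/2}\int e^{i\la p\cdot v}f(v)\,d\mu(v)\,.
\end{equation*}
Formula \eqref{ft} then reads
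\begin{equation}\label{exact}
 e^{-i3\pi/4}\,\Psi(\schi)[\la,f]=\int e^{i\la\si}\,\wh\chi(p)\,W_\la f(p)\,\wch\Psi(p)\,dp\,.
\end{equation}
The following leading-order stationary phase formula is proved in Appendix~\ref{packets}.

\begin{lem}\label{phase}
For a Schwartz function $f$ on $H_+$, the difference $W_\la f(p)-f(p/\si)$ and each of its $p$-derivatives are $O(\la^{-1})$, uniformly on compact subsets of $V_+$.
\end{lem}

\begin{thm}[\cite{he14}, Theorem 5]\label{main}
Let Assumption~\ref{com} hold. Let $\Psi\in\K_\pm$, $\wh\chi\in C_c^\infty(V_+)$, and let $f$ be a Schwartz function on $H_+$. Then, as $\la\to\infty$,
\begin{multline}\label{asrel}
 e^{-i3\pi/4}\,\Psi(\schi)[\la,f]E(\Delta)\\
 =\int e^{i\la\sqrt{p^2}}\,\wh\chi(p)f\big(p/\sqrt{p^2}\big)\wch\Psi(p)\,dp\,E(\Delta)+O(\la^{-1})
\end{multline}
in operator norm.
\end{thm}

\begin{proof}
Put $K=\supp\wh\chi$, and choose $g\in C_c^\infty(H_+)$ with $g(p/\si)=1$ for $p\in K$. By Lemma~\ref{phase}, for large $\la$ we have $|W_\la g|\geq1/2$ on $K$, and each derivative of $W_\la g$ is bounded on $K$ uniformly in $\la$. So we may define a smooth function supported in $K$ by
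\begin{equation}\label{eta}
 \wh{\eta_\la}(p)=\wh\chi(p)\,\frac{W_\la f(p)-f(p/\si)}{W_\la g(p)}\,.
\end{equation}
By the same lemma this function and each of its derivatives are uniformly $O(\la^{-1})$. As $K$ is fixed, every Schwartz seminorm of $\eta_\la^\diamond$ is $O(\la^{-1})$. In particular, $N(\eta^\diamond_\la)=O(\la^{-1})$.

Now apply \eqref{exact} to the pair $(\chi,f)$ and to the pair $(\eta_\la,g)$. Since $\wh\chi\,W_\la f-\wh\chi\,f(p/\si)=\wh{\eta_\la}\,W_\la g$, we obtain the exact identity
\begin{equation*}
 e^{-i3\pi/4}\,\Psi(\schi)[\la,f]-\int e^{i\la\si}\,\wh\chi(p)f(p/\si)\wch\Psi(p)\,dp
 =e^{-i3\pi/4}\,\Psi(\eta_\la^\diamond)[\la,g]\,.
\end{equation*}
By Proposition~\ref{norm}, the right-hand side multiplied by $E(\Delta)$ has norm at most $\con\,N(\eta^\diamond_\la)=O(\la^{-1})$.
\end{proof}

\noindent
{\bf Remark}\ \ With the numerator in \eqref{eta} replaced by $f(p/\si)$, the same argument shows that the operator \eqref{intas} is itself a hyperboloid average, with a test function bounded in the norm $N$. Hence both sides of \eqref{asrel} stay bounded as $\la\to\infty$.

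\medskip\noindent
{\bf Remark}\ \ The condition $\kappa>3$ was used only in the last step of \eqref{C}. For $0<\kappa<3$ the inner integral there is $O(\la^{3-\kappa})$, and \eqref{asrel} holds with the error $O(\la^{(1-\kappa)/2})$. The error thus tends to zero whenever $\kappa>1$.

\section{Application to the Haag-Ruelle case}\label{hr}

Let $\W$ be a translation invariant unit vector, and let $E_\W^\bot$ project onto its orthogonal complement. Besides Assumption~\ref{com} we require that
\begin{equation}\label{vac}
 E(\{0\})E_\W^\bot\,[\Psi_1,\Psi_2(a)]_\pm\W=0\qquad\text{for all}\quad \Psi_i\in\K_\pm\ \text{and all}\ a\,.
\end{equation}
This holds automatically if the vacuum is unique up to a factor. It also follows from the cluster condition of \cite{he14} (Assumption~4 there). Indeed, for $\vp=E_\W^\bot[\Psi_1,\Psi_2(a)]_\pm\W$ that condition gives $(\vp,U(0,\vec y)\vp)\to0$ as $|\vec y|\to\infty$, so $\vp$ has no invariant component.

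Fix $m>0$, put $R=\sqrt{P^2}-m$, and let $Q_\rho$ be the spectral projection for $|R|\leq\rho$. Take $\Psi\in\K_\pm$, $\wh\chi\in C_c^\infty(V_+)$, $f\in C_c^\infty(H_+)$, and a real $h\in C_c^\infty(0,\infty)$ with $\int h=1$. We denote
\begin{gather*}
 B(\la)=e^{-i(\la m+3\pi/4)}\Psi(\schi)[\la,f]\,,\qquad A(\La)=\int h(\xi)B(\La\xi)\,d\xi\,,\\
 \phi=(2\pi)^2\,\wh\chi(P)f\big(P/\sqrt{P^2}\big)\Psi\W\,,\qquad\psi=Q_0\phi\,,
\end{gather*}
with indices to distinguish different choices. Theorem~\ref{main} and the spectral theorem give
\begin{equation}\label{one}
 B(\la)\W=e^{i\la R}\phi+O(\la^{-1})\,,\qquad A(\La)\W\to\psi\,,
\end{equation}
and positivity of energy gives $B(\la)^*\W=0$. All these operators have bounded energy transfer. By Proposition~\ref{norm}, any product of them and their adjoints is therefore uniformly bounded on a subspace of bounded energy. We use this without further mention.

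\begin{pr}\label{annih}
$B_1(\la)^*\psi_2\to(\psi_1,\psi_2)\W$ as $\la\to\infty$. Consequently, $A_1(\La)^*A_2(\La)\W\to(\psi_1,\psi_2)\W$ as $\La\to\infty$.
\end{pr}

\begin{proof}
The component along $\W$ is given by \eqref{one}. For the rest, note that for fixed $s>0$
\begin{equation*}
 \frac1s\int_0^sB_2(\la+t)\W\,dt=\psi_2+e^{i\la R}\Big(\frac1s\int_0^se^{itR}\,dt-Q_0\Big)\phi_2+O(\la^{-1})\,.
\end{equation*}
For large $s$ the middle term is arbitrarily small, uniformly in $\la$. By dominated convergence it is thus enough to show, for each fixed $t\geq0$, that
\begin{equation}\label{fixed}
 E_\W^\bot B_1(\la)^*B_2(\la+t)\W=E_\W^\bot[B_1(\la)^*,B_2(\la+t)]_\pm\W\to0\,.
\end{equation}
Put $X(a)=E_\W^\bot[\Psi_1(\schi_1)^*,\Psi_2(\schi_2)(a)]_\pm\W$. This function is continuous, and $E(\{0\})X(a)=0$ by \eqref{vac}. Up to a bounded numerical factor, the vector in \eqref{fixed} equals $\int U(\la v)Y_\la(v)\,d\mu(v)$, where
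\begin{equation*}
 Y_\la(v)=\ov{f_1(v)}\int f_2(u)\,X\big(tu+\la(u-v)\big)\frac{d^3w}{u^0}\,,\qquad\vec u=\vec v+\vec w/\la\,.
\end{equation*}
By \eqref{shift}, \eqref{smcom} and \eqref{space} the integrand is bounded by $\con\,|f_1(v)|(1+|\vec w|)^{-\kappa}$. Moreover, $u\to v$ and $\la(u-v)\to(\vec v\cdot\vec w/v^0,\vec w)$. Hence $Y_\la$ converges in $L^1(H_+;\Hc)$ to a function $Y$ with $E(\{0\})Y=0$.

It remains to show that $\int U(\la v)Y(v)\,d\mu(v)\to0$ for every such $Y$. By density and linearity we may take $Y(v)=g(v)\vp$, with $g\in C_c^\infty(H_+)$ and $E(\{0\})\vp=0$. For $p\in\clc\setminus\{0\}$ the function $v\mapsto p\cdot v$ has at most one critical point, so $\int e^{i\la p\cdot v}g(v)\,d\mu(v)\to0$ by the Riemann-Lebesgue lemma. The spectral theorem completes the proof of the first claim. The second follows by averaging and \eqref{one}.
\end{proof}

\begin{thm}\label{fock}
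Suppose in addition that, as in \cite{he14},
\begin{equation}\label{spec}
 \int_0^1\|(Q_\rho-Q_0)\Psi\W\|\,\frac{d\rho}{\rho}<\infty\,,\qquad\Psi\in\K_\pm\,.
\end{equation}
Let $f_1,\ldots,f_n$ have disjoint supports, and let the $h_i$ be supported sufficiently close to $1$. Then the limit
\begin{equation*}
 \psi_1\times\dots\times\psi_n=\lim_{\La\to\infty}A_1(\La)\cdots A_n(\La)\W
\end{equation*}
exists and depends only on the vectors $\psi_i$. For two such states,
\begin{equation*}
 (\psi'_1\times\dots\times\psi'_k,\psi_1\times\dots\times\psi_n)=\delta_{kn}\sum_{\pi\in S_n}(\mp1)^{\pi}\prod_{i=1}^n(\psi_i',\psi_{\pi(i)})\,.
\end{equation*}
\end{thm}

\begin{proof}
Apart from Proposition~\ref{annih}, the argument is the usual one \cite{dy05,he14}. Distinct points of $H_+$ are spacelike separated. By compactness, $d(\xi u-\xi'v)$ has a positive lower bound for $u\in\supp f_i$, $v\in\supp f_j$, $i\neq j$, and $\xi,\xi'$ close to $1$. Thus \eqref{smcom} gives
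\begin{equation}\label{disj}
 \|[A_i,A_j]_\pm\|+\|[A_i^*,A_j]_\pm\|=O(\La^{3-\kappa})\,,\qquad i\neq j\,.
\end{equation}
The operator $\La\,dA_i/d\La$ is obtained from $A_i$ by replacing $h_i$ with $-(\xi h_i)'$, so it obeys the same bounds. By \eqref{one} it maps $\W$ to $q_i(\La R)\phi_i+O(\La^{-1})$, where $q_i$ is a Schwartz function with $q_i(0)=0$. Splitting the spectrum at $|R|=\La^{-1/2}$, we bound the norm of this vector by
\begin{equation*}
 \con\,\big(\|(Q_{\La^{-1/2}}-Q_0)\Psi_i\W\|+\La^{-1}\big)\,.
\end{equation*}
By \eqref{spec}, this bound and \eqref{disj} are integrable at infinity with respect to $d\La/\La$. Differentiating the product and moving the differentiated factor next to $\W$, we see that the limit exists. Moving $A_i$ itself next to $\W$ shows that the limit depends on this factor only through $\psi_i$. In particular, we may shrink the supports of the $h_i$ at will.

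Let $A$ be a further operator of the same kind. By a partition of unity write $f=\sum_{j=1}^nf^{(j)}$, where $\supp f^{(j)}$ misses $\supp f_i$ for all $i\neq j$. Let $A^{(j)}$ and $\psi^{(j)}$ be the corresponding parts of $A$ and $\psi$; then $(\psi^{(j)},\psi_j)=(\psi,\psi_j)$. If all the functions $h$ have small enough supports, \eqref{disj} lets us move $A_j$, and then $A^{(j)*}$, to the right. By Proposition~\ref{annih},
\begin{equation*}
 A^*A_1\cdots A_n\W=\sum_{j=1}^n(\mp1)^{j-1}(\psi,\psi_j)\,A_1\cdots A_{j-1}A_{j+1}\cdots A_n\W+o(1)\,.
\end{equation*}
Together with $A^*\W=0$, this gives the scalar products by induction on $k$.
\end{proof}

\section{Conclusions}

The asymptotic relation of \cite{he14} follows from a uniform bound on hyperboloid averages and one Gaussian integral. The two are joined by the quotient \eqref{eta}, which puts the error in the class of operators to which the bound applies. In the vacuum case the same tools, with an ergodic argument, give the Fock structure of scattering states without any rate of clustering. We have not addressed the existence of non-zero asymptotic fields in the absence of a vacuum, which is a hypothesis in \cite{he14}.

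\section*{Appendix}
\setcounter{section}{0}
\renewcommand{\thesection}{\Alph{section}}

\section{Leading order of wave packets}\label{packets}

We prove Lemma~\ref{phase} by the textbook method (see \cite{ho90}, Section~7.7), in coordinates which make the phase exactly quadratic.

\begin{proof}[Proof of Lemma~\ref{phase}]
Let $L_p$ be the pure boost taking $(1,\vec0)$ to $p/\si$. We parametrize $H_+$ by $y\in\mR^3$:
\begin{equation*}
 v(p,y)=L_p\Big(1+\frac{|y|^2}{2\si}\,,\ \frac{J\,y}{\sqrt\si}\Big)\,,\qquad J=\sqrt{1+\frac{|y|^2}{4\si}}\,.
\end{equation*}
In polar coordinates, $v=L_p(\cosh\theta,\,\vec n\sinh\theta)$ and $d\mu=\sinh^2\!\theta\,d\theta\,d\vec n$, this means $y=2\sqrt\si\,\vec n\sinh(\theta/2)$ and $J=\cosh(\theta/2)$. Therefore
\begin{equation*}
 p\cdot v=\si+\tfrac12|y|^2\,,\qquad\si^{3/2}\,d\mu(v)=J\,d^3y\,.
\end{equation*}
Put $F(p,y)=Jf(v(p,y))$, so that $F(p,0)=f(p/\si)$. For $p$ in a compact set, all derivatives of $v$ and $J$ grow at most polynomially in $y$, while $2p^0v^0\geq p\cdot v\geq|y|^2/2$. So each $p$-derivative of $F$ is a Schwartz function of $y$, uniformly in such $p$. The same is then true of $\ti F(p,k)$, defined by $F(p,y)=\int e^{ik\cdot y}\ti F(p,k)\,d^3k$. The Fourier transform of the imaginary Gaussian gives
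\begin{equation*}
 W_\la f(p)=e^{-i3\pi/4}\Big(\frac{\la}{2\pi}\Big)^{3/2}\!\int e^{i\la|y|^2/2}F(p,y)\,d^3y=\int e^{-i|k|^2/2\la}\,\ti F(p,k)\,d^3k\,.
\end{equation*}
Subtract $f(p/\si)=\int\ti F(p,k)\,d^3k$ and use $|e^{is}-1|\leq|s|$. For every multi-index $\alpha$ this yields
\begin{equation*}
 \big|D_p^\alpha\big(W_\la f(p)-f(p/\si)\big)\big|\leq\frac{1}{2\la}\int|k|^2\,|D_p^\alpha\ti F(p,k)|\,d^3k\,.\qedhere
\end{equation*}
\end{proof}

\end{document}
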